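\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dl}{{\mathtt l}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\tE}{\bar{\mathbb{E}}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eBP}{\epsilon^{\text{\tiny BP}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Finite-Length Scaling: A Counterexample for Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaling conjecture of Amraoui, Montanari, Richardson, and Urbanke states that belief propagation decodes a random low-density parity-check code of length $n$ up to a distance of order $n^{-1/2}$ from the density evolution threshold. This is a theorem for the erasure channel. For other channels it rests on simulations and on an exchange of the limits in the blocklength and in the number of iterations.

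We show that the conjecture is false. We construct a standard ensemble with fixed degrees, and a family of channels with errors and erasures, for which exact belief propagation fails with high probability throughout an interval of length of order $1/\ln^2 n$ below the threshold. The failure is permanent: a constant fraction of the bits is wrong after every iteration, however many are performed. To operate at a gap $\delta$ from the threshold, these codes need a length exponential in $\delta^{-1/2}$, where the conjecture predicts $\delta^{-2}$.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Suppose that a random low-density parity-check (LDPC) code of length $n$ is used over a binary-input memoryless output-symmetric (BMS) channel with parameter $\epsilon$ and is decoded by $\ell$ iterations of belief propagation (BP). Density evolution (DE) gives the bit error probability for $n\to\infty$ with $\ell$ fixed. The threshold $\eBP$ is the supremum of all $\epsilon$ for which this quantity vanishes as $\ell\to\infty$; see \cite{RiU08}.

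An actual decoder works at a fixed length and iterates for as long as this helps. Korada and Urbanke \cite{KoU08} asked whether the order of the two limits matters. Building on expansion arguments of Burshtein and Miller \cite{BuM01}, they showed that it does not for a fixed $\epsilon$ below the threshold, for regular ensembles of large enough degree and a class of decoders that includes BP with bounded messages. For small degrees they obtained the same conclusion on a shorter range of $\epsilon$. As an important reason to understand the exchange beyond this regime they named finite-length scaling.

The scaling law asserts that, with an unlimited number of iterations, the probability of a decoding failure of linear size is
\begin{align}\label{eq:scaling}
Q\bigl(\sqrt n\,(\eBP-\epsilon)/\alpha\bigr)+o(1),
\end{align}
where $Q$ is the Gaussian tail function and $\alpha$ is a constant. Amraoui, Montanari, Richardson, and Urbanke \cite{AMRU09} proved (\ref{eq:scaling}) on the erasure channel, for regular and irregular ensembles whose threshold is set by a single critical point and not by the stability condition. They conjectured that it extends to general BMS channels and supported this by simulations of BP. Dembo and Montanari \cite{DeM08} established the next term for Poisson ensembles on the erasure channel. Ezri, Montanari, Oh, and Urbanke \cite{EMU06,EMU07,EMOU08} derived a law of the same form for Gallager's algorithm A and developed methods to compute $\alpha$ for general channels and decoders. We are not aware of a published proof or disproof of (\ref{eq:scaling}) for BP on a BMS channel other than the erasure channel.

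\subsection{Summary of Main Result}
Fix $p\in(0,\frac12)$. Our channel erases a bit with probability $\epsilon$, and flips an unerased bit with probability $p$. This family is ordered by degradation, and its capacity is an affine function of $\epsilon$. The decoder is standard BP, with the parallel schedule, the true log-likelihood ratios, and neither clipping nor quantization.

\begin{theorem}[Failure of the Scaling Law]\label{the:main}
There are a degree distribution pair of positive design rate, with one variable degree $\dl\ge3$ and five check degrees, and constants $p,\gamma>0$, such that $0<\eBP<1$ and the following holds. Uniformly in
\begin{align}\label{eq:window}
\eBP-\frac{\gamma}{\ln^2 n}\le\epsilon\le\eBP,
\end{align}
with probability tending to $1$ over the code and the noise, BP decodes at least $pn/2$ bits incorrectly after every iteration $\ell\ge1$.
\end{theorem}

Discussion: The theorem covers all iterations at once, so no stopping rule helps. At $\epsilon=\eBP-n^{-1/3}$, formula (\ref{eq:scaling}) tends to $0$, whereas the true failure probability tends to $1$. The law cannot be repaired by another exponent, a polynomial shift, or a non-Gaussian profile, since failure occurs at $\eBP-n^{-a}$ for every $a>0$. As $\dl\ge3$, the stability condition plays no role. There is no conflict with \cite{KoU08}, where $\epsilon$ does not depend on $n$.

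The degrees in our example are very large constants. The theorem refutes the general conjecture. It does not decide whether (\ref{eq:scaling}) holds for a particular ensemble such as the $(3,6)$-regular one.

\subsection{Outline}
Close to the threshold DE spends many iterations in a bottleneck. Its densities satisfy the symmetry condition of BP exactly. On a finite graph this condition is violated by about $n^{-1/2}$. We build an ensemble in which the violation is amplified in each iteration. After $O(\ln n)$ iterations the decoder alternates between too much and too little confidence in the received values. In every second iteration it then loses its progress on the erasures, and it never gets through the bottleneck.

An instability of the same kind, away from the Nishimori line, was identified by Caltagirone, Krzakala, and Zdeborov\'a \cite{CKZ14} for approximate message passing with matrices of nonzero mean. To use such an instability here we have to follow the decoder beyond the depth to which the graph is a tree, and we have to show that it never recovers.

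Section~\ref{sec:ensemble} defines the ensemble and shows that DE needs at least of order $(\eBP-\epsilon)^{-1/2}$ iterations. Section~\ref{sec:instability} shows that one mode of DE grows by a factor of order $k$ per iteration, where $k$ is a large design parameter. Section~\ref{sec:tracking} shows that the errors caused by cycles grow only by a factor of order $\sqrt k$. Section~\ref{sec:trap} proves that the oscillation lasts forever and completes the proof.

\section{The Ensemble and Its Threshold}\label{sec:ensemble}
\subsection{Definitions and Review}
The graph is obtained by matching variable sockets to check sockets uniformly at random. Assume that the all-one codeword is sent, and put $L=\ln\frac{1-p}{p}$. The received value $Y$ of a variable is $L$, $0$, or $-L$. We call the variable {\em correct}, {\em erased}, or {\em wrong} accordingly.

At time $0$ each variable sends $m^0=Y$. A check sends $u^t=m_1^t\boxplus\dots\boxplus m_r^t$, computed from its other inputs, and a variable sends $m^{t+1}=Y+\sum_i u_i^t$, the sum being over its other $\dl-1$ edges. The decision after iteration $t+1$ is the sign of the corresponding sum over all $\dl$ edges. With $\theta(m)=\tanh(m/2)$ the check rule is $\theta(u)=\prod_i\theta(m_i)$. It implies $|u|\le\min_i|m_i|$ and
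\begin{align}\label{eq:check}
e^{-|u|}=\tanh\Bigl(\sum_i\operatorname{artanh}e^{-|m_i|}\Bigr).
\end{align}

Let $T$ be the DE map, acting on arbitrary laws of variable-to-check messages. Let $\mu_0$ be the law of $Y$ and $\mu_t=T^t\mu_0$. Let $\nu_t$ be the {\em empirical} law of the messages $m^t$ on the actual graph. We write $\nu(f)=\int f\,d\nu$.

We use the following facts from \cite[Ch.~4]{RiU08}. The laws $\mu_t$ are symmetric, $\mu_t(-dm)=e^{-m}\mu_t(dm)$. On symmetric laws $T$ preserves the degradation order and is monotone in the channel, so $\mu_t$ converges monotonically to a fixed point. Degradation decreases the mean of every even convex function of $\theta$. The Bhattacharyya parameter $\bE e^{-m/2}=\bE\sqrt{1-\theta^2}$ is multiplicative at variables and subadditive at checks.

\subsection{Construction}
We first fix some absolute constants. Let $x_0=6$. For $j=1,2,3$ in turn let
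\begin{align*}
x_j=\tfrac1{10}\exp\Bigl(-\sum_{1\le i<j}k_i\Bigr),\qquad k_j=\lceil e^{b_jx_{j-1}/2}\rceil,
\end{align*}
where $b_j$ is so large that
\begin{align}\label{eq:ladder}
k_je^{-b_jx_{j-1}}\le\tfrac1{50},\quad 7\exp\bigl(-\tfrac13e^{b_jx_{j-1}/6}\bigr)\le10^{-6}x_j.
\end{align}
Let $B=5\cdot10^6/x_3$.

Next choose a large integer $k$, then a small $c>0$, and then a large integer $\dl$. Put
\begin{gather*}
p=\dl^{-2},\qquad k_0=k,\qquad k_4=\dl-1-(k_0+\dots+k_3),\\
b_4=\frac{10^4\ln\dl}{x_3},\quad r_0=\Bigl\lceil\frac cp\Bigr\rceil,\quad r_j=\Bigl\lceil\frac{b_j}{Bp}\Bigr\rceil\ \ (1\le j\le4).
\end{gather*}
All variables have degree $\dl$. A fraction $k_j/(\dl-1)$ of the edges is attached to checks of {\em type} $j$, which have degree $r_j+1$. We let $n$ run through the lengths for which all node counts are integers. All check degrees lie between $c\,\dl^2$ and $\dl^3$, so the design rate is positive. We only consider erasure probabilities
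\begin{align*}
\epsilon=\beta Be^kp,\qquad \tfrac14\le\beta\le7.
\end{align*}

Discussion: Checks of type $0$ rarely see an erasure, and they produce the oscillation. The erased variables that have no such check must be recovered by the checks of type $1$, and this is the bottleneck. Once it is passed, types $2$, $3$, and $4$ become informative one after the other, and type $4$ corrects the errors.

The letter $K$ denotes absolute constants, which may change from line to line. The constants in $O_k(\cdot)$ may depend on $k$, and those in $O_c(\cdot)$ on $k$ and $c$. A term $o_\dl(1)$ vanishes as $\dl\to\infty$. A term $o_c(1)$ vanishes if, with $k$ fixed, first $\dl\to\infty$ and then $c\to0$. The letter $C$ denotes constants that may depend on the whole ensemble, but not on $n$, $t$, or $\epsilon$.

\subsection{Location of the Threshold}
We measure the uncertainty of a law $\nu$ by
\begin{align*}
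x(\nu)=\frac{\nu(1-|\theta|)}{Bp},\qquad z(\nu)=\frac{\nu(1-\theta^2)}{Bp}.
\end{align*}
Note that $x\le z\le2x$.

\begin{lemma}[Threshold]\label{lem:threshold}
(a) If $i\in\{1,2\}$ and $\nu$ is any law with $x(\nu)\ge x_i$, then $x(T\nu)\ge2x_{i+1}$.

(b) The threshold corresponds to some $\beta\in(\frac14,7]$. At the threshold $x(\mu_t)>1$ for all $t$.
\end{lemma}
\begin{IEEEproof}
A check message of type $j\ge1$ has $\bE|\theta|\le e^{-b_jx}$. Let $i\in\{0,1,2\}$ and $x(\nu)\ge x_i$. Consider an erased variable none of whose inputs has type at most $i$, and use $|\theta(\sum u)|\le\sum|\theta(u)|$. By (\ref{eq:ladder}),
\begin{align*}
x(T\nu)&\ge(1-o_\dl(1))\,\beta e^{-k_1-\dots-k_i}\Bigl(1-\sum_{j>i}k_je^{-b_jx_i}\Bigr)\\
&\ge0.9\,\beta e^{-k_1-\dots-k_i}.
\end{align*}
This gives (a). For $i=0$ and $\beta=7$ it gives $x(\mu_t)\ge6$ for all $t$, so DE fails at $\beta=7$.

For the other direction we bound the mean of $1-\theta^2$ under $\mu_{t+1}$. For an unerased variable it is at most $4p$. For an erased variable with an input of type $0$ it is at most $r_0(\epsilon+4p)=O_k(c)$. For the remaining variables we bound it by the Bhattacharyya parameter. This parameter is at most $1-\frac12(1-Bpz)^{r_j}$ for a message of type $j$, where $z=z(\mu_t)$. Hence $z(\mu_{t+1})\le5/B+\beta$, and if $z\le2$ then
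\begin{align*}
z(\mu_{t+1})\le5/B+7\exp\bigl(-\tfrac13k_je^{-b_jz}\bigr),\qquad j=1,2,3.
\end{align*}
By (\ref{eq:ladder}), $z\le x_{j-1}/3$ therefore implies $z(\mu_{t+1})\le2\cdot10^{-6}x_j$.

Suppose that $x(\mu_t)\le1$. Then $z(\mu_t)\le x_0/3$, and three iterations later $z\le2\cdot10^{-6}x_3$. The messages of type $4$ now have $\bE\theta^2\ge\frac12\dl^{-0.02}$, so the next law has Bhattacharyya parameter at most $\exp(-\dl^{0.9})$. One iteration maps a parameter $a$ to at most $(\dl^3a)^{\dl-1}$. Hence DE succeeds.

It follows that DE succeeds at $\beta=\frac14$. It also follows that DE succeeds exactly if $x(\mu_t)<1$ for some $t$, which is an open condition on $\beta$. So DE fails at the threshold itself, and (b) holds.
\end{IEEEproof}

\subsection{One Iteration}
Call a message $m$ {\em weak} if $m<0.8L$; this includes all negative messages. Define
\begin{align*}
\psi(m)=\frac1{e^m+e^{0.6L}},\qquad y(\nu)=\frac{\nu(\psi)}p.
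\end{align*}
For messages that are not weak, $\psi(m)=(1+o_\dl(1))e^{-m}$. One can think of $y$ as the decoder's estimate of the crossover probability divided by its true value. Put $h=\frac12\ln\frac1c$ and $\bar y=\exp(e^{3k})$.

\begin{definition}[Regular Laws]
A law $\nu$ is {\em regular} if
\begin{itemize}
\item[(R1)] $\nu(m<0.8L)\le10Be^kp$;
\item[(R2)] $\nu(m<-0.8L)\ge(1-c^{1/4})p$ and\\ $\nu(m<-h)\le(1+c^{1/4})p$;
\item[(R3)] $e^{-2k}\le y(\nu)\le\bar y$;
\item[(R4)] $x(\nu)\ge x_3$.
\end{itemize}
It {\em has room} if (R1)--(R3) still hold when the thresholds on $m$ are moved by at most $1$, and the probabilities and $y$ by at most $\dl^{-10}$.
\end{definition}

Given $\nu$, let $V_j$ be a check message formed from $r_j$ or $r_j-1$ independent inputs of law $\nu$. Let $S$ be a sum of $\dl-1$ or $\dl-2$ independent check messages with random types, as in DE. For $j\le3$ we call $V_j$ {\em tame} if the sum of $e^{-m}$ over its inputs that are not weak is within a factor $1\pm\dl^{-0.1}$ of its mean. We call $V_4$ tame if $|V_4|\le\dl^{-10}$. The sum $S$ is tame if all its terms are tame and at most $J=\ln\dl/\sqrt{\ln\ln\dl}$ of them have type at most $3$. The symbol $\tE$ denotes expectation restricted to the event that all quantities involved are tame.

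\begin{lemma}[One Iteration]\label{lem:onestep}
Let $\nu$ be regular and $y=y(\nu)$.

(a) Each of $V_j$ and $S$ is tame with probability at least $1-\dl^{-9000}$. In the tame case $e^{-|V_j|}\ge\tanh(r_jpy/2)$ for $j\le3$, and $|S|=o_\dl(1)L$.

(b) $\tE e^{-V_0}=1/y+o_c(1)$.

(c) $y(T\nu)=(1+o_\dl(1))\tE e^{-S}$, and
\begin{align}\label{eq:map}
-K\le\ln\tE e^{-S}-k(1/y-1)\le K(1+1/y).
\end{align}

(d) $T\nu$ has room.
\end{lemma}
\begin{IEEEproof}
(a) For $j\le3$ the sum in question has terms of size at most $2p^{0.8}$ and, by (R1), mean $(1+o_\dl(1))r_jpy$. The Chernoff bound applies. For $j=4$, (R4) gives $\bE|\theta(V_4)|\le2\dl^{-10^4}$, and we use the Markov inequality. The number of terms of $S$ of type at most $3$ is binomial with mean $O_k(1)$, so the probability that it exceeds $J$ is smaller than any power of $1/\dl$. The bounds on the magnitudes follow from (\ref{eq:check}).

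(b) We distinguish four cases.
\begin{itemize}
\item[(i)] No input is weak. This has probability $1-O_k(c)$, and $e^{-V_0}=(1+o_c(1))cy$.
\item[(ii)] Exactly one input is weak, and it is below $-0.8L$. This has probability $(1+o_c(1))c$, and $e^{V_0}=(1+o_c(1))cy$.
\item[(iii)] Some input is weak, but none is below $-h$. This has probability $O_k(c)$, and $e^{-V_0}\le c^{-1/2}$.
\item[(iv)] The remaining case has probability $O_k(c^{5/4})$ by (R1) and (R2), and $e^{-V_0}=O_k(1/c)$.
\end{itemize}
Only (ii) contributes more than $o_c(1)$.

(c) We have $0\le\tE e^{-V_j}\le K(1+1/y)$ for $j=1,2,3$, and $\tE e^{-V_4}=1+O(\dl^{-10})$. If we ignore the restriction to $J$ terms, then
\begin{align*}
\tE e^{-S}=(1+o_\dl(1))\exp\Bigl(\sum_jk_j(\tE e^{-V_j}-1)\Bigr).
\end{align*}
The restriction changes this by $o_\dl(1)$, because the corresponding second moment is $O_c(1)$. This proves (\ref{eq:map}). Outputs with $Y\ne L$ or with $S$ not tame contribute $o_\dl(1)$ to $y(T\nu)$. For all other outputs $\psi(L+S)=(1+o_\dl(1))pe^{-S}$.

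(d) By (a), outputs are within $0.1L$ of $Y$ except with probability $\dl^{-9000}$. An erased variable sends a message below $1-h$ with probability at most $e^{1-h}\tE e^{-S}+\dl^{-9000}=O_k(\sqrt c)$. This gives (R1) and (R2) with room. Condition (R3) follows from (\ref{eq:map}).
\end{IEEEproof}

Discussion: By (\ref{eq:map}), $y$ follows roughly the map $y\mapsto e^{k(1/y-1)}$. Its fixed point $y=1$ has slope $-k$.

Fix an absolute constant $K_0$ so large that, for regular $\nu$,
\begin{align}\label{eq:escape}
\begin{aligned}
|y(\nu)-1|>K_0/k&\ \Rightarrow\ |\ln y(T\nu)|\ge2,\\
y(\nu)\ge2&\ \Rightarrow\ y(T\nu)\le e^{-2},\\
y(\nu)\le1/2&\ \Rightarrow\ y(T\nu)\ge e^{k/2}.
\end{aligned}
\end{align}
A regular law is {\em central} if $|y-1|\le2K_0/k$. The central laws are defined by finitely many affine inequalities, so they form a convex set. For them $1/K\le\tE e^{-S}\le K$.

If $\mu$ is regular and symmetric, then $\int_{m>0.8L}e^{-m}d\mu=\mu(m<-0.8L)$, and so
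\begin{align}\label{eq:symmetric}
y(\mu)=1+o_c(1).
\end{align}
The law $\mu_0$ is regular and has room. By Lemma~\ref{lem:onestep}(d), the laws $\mu_t$ are therefore central for as long as $x(\mu_t)\ge\frac12$. The next lemma says how long this lasts. Its proof is in the Appendix.

\begin{lemma}[Slow Passage]\label{lem:slow}
There is a $\gamma>0$ such that $x(\mu_t)\ge\frac12$ whenever $0\le\eBP-\epsilon\le\gamma/t^2$.
\end{lemma}

From now on $\epsilon$ satisfies (\ref{eq:window}) with this $\gamma$. Thus $\mu_t$ is central for all $t\le\ln n$.

\section{Instability of Density Evolution}\label{sec:instability}
\subsection{Linearization}
Let $g(m)=m\boxplus V_j$, where $V_j$ has $r_j-1$ inputs, and let $S$ have $\dl-2$ terms. The derivative of $\nu\mapsto(T\nu)(f)$ in a direction $\sigma$ is $\sigma(\cL f)$, where
\begin{align*}
\cL f(m)=\sum_{j=0}^4k_jr_j\,\bE f\bigl(Y+S+g(m)\bigr).
\end{align*}
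The operator $\cL$ depends on $\nu$. To estimate it we need weights. Let $\pi=\pi(m)=1/(1+e^m)$ and
\begin{gather*}
w(m)=1+\frac c{(1-\pi+c)^2},\qquad W(m)=\pi(1-\pi)w(m),\\
\omega(m)=W(m)\Bigl(1+\frac{\sqrt k}{1+e^{m-0.8L}}\Bigr).
\end{gather*}
Then $W(m)\le2\min(1,e^{-m})$, and $\Omega=\int\omega$ lies in $[1,4\sqrt k]$. Put $\kappa=\dl^{-20}$ and $\bar\omega=\omega+\kappa$. For an interval $I$ and a function $f$ define
\begin{gather*}
\rho(I)=\min\Bigl(\Omega,\int_I\bar\omega\Bigr),\\
\|f\|=\max\Bigl(\sup\frac{|f'|}{\bar\omega},\ \sup\frac{|f''|}{\bar\omega},\ \frac{\sup f-\inf f}\Omega\Bigr).
\end{gather*}
For a signed measure $\sigma$ of total mass zero let $\|\sigma\|=\sup_{\|f\|\le1}|\sigma(f)|$. Up to factors $C$, the size $\rho(I)$ equals $\min(1,|I|)$, and $\|\sigma\|$ equals the supremum of $|\sigma(f)|$ over all $f$ with $|f|,|f'|,|f''|\le1$. Since $|\psi''|\le|\psi'|\le\pi(1-\pi)$, we have $\|\psi\|\le1$.

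\begin{lemma}[Linearization]\label{lem:linear}
Let $\nu$ be central.

(a) For every interval $I$,
\begin{align*}
\sum_jk_jr_j\,\bE\rho\bigl(Y+S+g(I)\bigr)\le Kk\,\rho(I).
\end{align*}

(b) There is a linear functional $\chi$ such that $|\chi(f)|\le Kk\|f\|$, $\chi(\psi)\le-k/K$, and
\begin{align*}
\|\cL f-\chi(f)\psi\|\le K\sqrt k\,\|f\|.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Write $V=V_j$, $u=g(m)$, $m'=Y+S+u$, $\pi_u=\pi(u)$, and $\pi_V=\pi(V)$. Then $\pi_u=\pi(1-\pi_V)+(1-\pi)\pi_V$ and
\begin{align}\label{eq:gprime}
g'=\frac{\sinh V}{\cosh V+\cosh m}=\frac{\pi(1-\pi)(1-2\pi_V)}{\pi_u(1-\pi_u)}.
\end{align}
In particular $|g''|\le|g'|\le1$. The main estimate is
\begin{align}\label{eq:key}
\sum_jk_jr_j\,\tE\bigl[\bar\omega(m')|g'(m)|\bigr]\le Kk\,W(m).
\end{align}

In the tame case $|g'|/(\pi(1-\pi))$ is $O_c(1)$ for $j=0$, at most $K$ for $j=1,2,3$, and $O(\dl^{-10})$ for $j=4$. Also $\sum_jk_jr_j\le\dl^4$. Hence the term $j=4$, the summand $\kappa$, and the event $Y=-L$ (on which $\omega(m')=o_\dl(1)$) each contribute $o_\dl(1)W$. For $j=1,2,3$ we have $|u|\le K$. For $j=0$, note that $1-\pi_u$ is at least $\frac12\min(1-\pi,1-\pi_V)$ and also at least $\min(\pi_V,1-\pi_V)\ge c/K$. By Lemma~\ref{lem:onestep}(b),
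\begin{align}\label{eq:square}
\tE\frac1{(1-\pi_u)^2}\le\frac K{(1-\pi+c)^2}+\frac Kc\tE[1+e^{-V_0}]\le\frac{Kw}c.
\end{align}

On the event $Y=L$ we have $\omega(m')\le Kpe^{-S-u}$, and $e^{-u}|g'|\le\pi(1-\pi)/(1-\pi_u)^2$. So this event contributes at most $KkW$ for $j=0$ and at most $KW$ for $j=1,2,3$.

The event $Y=0$ has probability at most $Ke^kp$, and $\omega(m')\le K\sqrt k\min(1,e^{-S-u})$. For $j=0$ we use
\begin{align*}
\min(1,e^{-S-u})|g'|\le\pi(1-\pi)\Bigl(1+e^{-S}+\frac1{1-\pi_u}\Bigr).
\end{align*}
By (\ref{eq:square}) and the Cauchy--Schwarz inequality the contribution is $O_k(\sqrt c)W$. For $j=1,2,3$ we use $\min(1,e^{-S-u})\le Ke^{-S/2}$. Cases (i)--(iv) above show that $\tE e^{-V_0/2}=o_c(1)$, so $\tE e^{-S/2}\le Ke^{-k}$. The contribution is at most $K\sqrt kW$. This proves (\ref{eq:key}).

(a) Integrate (\ref{eq:key}) over $I$ and note that $\int_IW\le\rho(I)$. Since $|g(I)|\le|I|$, the cases that are not tame add at most $\dl^{-8000}\min(1,|I|)\le\rho(I)$.

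(b) Let $\|f\|\le1$. The cases that are not tame contribute a function of norm $o_\dl(1)$ to $\cL f$. Call the rest $F$. By (\ref{eq:key}), $|F'|,|F''|\le KkW$.

For $m\ge0.8L$, (\ref{eq:gprime}) gives $|g'|=O_c(e^{-m})$ and $|g'+g''|=O_c(e^{-m})|g'|$. Hence $(e^mF')'=e^m(F'+F'')=O_c(e^{-m})$. So $e^mF'(m)$ converges as $m\to\infty$, and we call the limit $-\chi(f)$. Then $|\chi(f)|\le Kk$, and the first two derivatives of $F-\chi(f)\psi$ are $o_\dl(1)e^{-m}$ for $m\ge0.8L$. For $m<0.8L$ they are at most $KkW\le K\sqrt k\,\omega$. Integration bounds the oscillation by $K\sqrt k\,\Omega$.

Finally, $e^mg'\to2\sinh V$ as $m\to\infty$, and therefore
\begin{align*}
\chi(\psi)=\tE e^{-S}\sum_{j\le3}k_jr_jp\,\tE\bigl[1-e^{-2V_j}\bigr]+o_\dl(1).
\end{align*}
Case (ii) gives $\tE e^{-2V_0}\ge1/(2c)$. The terms $j=1,2,3$ are at most $K$. Thus $\chi(\psi)\le-k/K$.
\end{IEEEproof}

Let $\sigma$ have total mass zero and let $\sigma'(f)=\sigma(\cL f)$. Part (b) yields
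\begin{align}\label{eq:cone}
\begin{aligned}
\|\sigma'\|&\le Kk\,|\sigma(\psi)|+K\sqrt k\,\|\sigma\|,\\
|\sigma'(\psi)|&\ge(k/K)|\sigma(\psi)|-K\sqrt k\,\|\sigma\|.
\end{aligned}
\end{align}
The same bounds hold for $\sigma=\nu-\mu$ and $\sigma'=T\nu-T\mu$ if $\nu$ and $\mu$ are central. To see this, integrate along the segment from $\mu$ to $\nu$, on which $\chi(\psi)$ keeps its sign.

\subsection{Excitation by the Channel}
Let $t_0=\lfloor a_0\ln n\rfloor$. We choose the constant $a_0>0$ so small that every ball of radius $4t_0+4$ in the graph has at most $n^{0.01}$ edges, for large $n$.

\begin{lemma}[Excitation]\label{lem:kick}
With probability tending to $1$,
\begin{align*}
|(\nu_{t_0}-\mu_{t_0})(\psi)|\ge k^{0.8t_0}/\sqrt n.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Move an infinitesimal amount of probability from $Y=L$ to $Y=-L$, keeping $L$ fixed, and let $\dot\mu_t$ be the derivative of $\mu_t$. Then $\dot\mu_0=\delta_{-L}-\delta_L$. Further, $\dot\mu_{t+1}$ is the image of $\dot\mu_t$ under the linearization at $\mu_t$, plus a measure of norm at most $\Omega$. So $\|\dot\mu_1\|\le Kk$ by (\ref{eq:cone}). In the tame case $g(\pm L)=\pm V+o_\dl(1)$, whence
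\begin{align*}
\dot\mu_1(\psi)=\tE e^{-S}\sum_{j\le3}k_jr_jp\,\tE\bigl[e^{V_j}-e^{-V_j}\bigr]+o_\dl(1).
\end{align*}
This is at least $k/K$, because $\tE e^{V_0}\ge1/(2c)$ by case (i). Induction with (\ref{eq:cone}) now gives $\|\dot\mu_t\|\le k^{1/4}|\dot\mu_t(\psi)|$ and $|\dot\mu_t(\psi)|\ge k^{0.9t}$ for $1\le t\le t_0$.

Condition on the graph $G$, and let $d(G)$ be the same derivative of $\bE[\nu_{t_0}(\psi)\,|\,G]$. It is an average over the edges of a function of their neighborhoods of depth $2t_0+1$, and this function is bounded by $2n^{0.01}$. A neighborhood can be coupled with the random tree of DE except with probability $O(n^{-0.98})$. So $\bE d(G)-\dot\mu_{t_0}(\psi)\to0$. Switching two edges changes $d(G)$ by $O(n^{-0.98})$. By Azuma's inequality, $|d(G)|\ge\frac12k^{0.9t_0}$ with probability tending to $1$.

Given $G$, the number $d(G)$ is the covariance of $\nu_{t_0}(\psi)$ with a sum of $n$ independent bounded scores, one for each received value. By the Cauchy--Schwarz inequality, the conditional standard deviation of $\nu_{t_0}(\psi)$ is at least $k^{0.9t_0}/(C\sqrt n)$.

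We now apply \cite[Theorem~2.7]{ChS04}. It states that if $M$ centered random variables have third absolute moments at most $\vartheta^3$, a dependency graph of degree at most $\Delta$, and a sum of variance $1$, then this sum is within Kolmogorov distance $75\Delta^{10}M\vartheta^3$ of a standard Gaussian. Given $G$, the variable $\nu_{t_0}(\psi)$, centered and normalized, is such a sum with $M=\dl n$, $\Delta\le n^{0.01}$, and $\vartheta\le C/\sqrt n$. So it is asymptotically Gaussian. The probability that it lies in a given interval of length $2k^{0.8t_0}/\sqrt n$ therefore tends to $0$.
\end{IEEEproof}

\section{Density Evolution Beyond the Tree Depth}\label{sec:tracking}
The perturbation of Lemma~\ref{lem:kick} needs about $\ln n/(2\ln k)$ iterations to become visible. By then every computation tree has covered the graph many times. In this section we show that $\nu_{t+1}$ nevertheless stays close to $T\nu_t$.

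The idea is to cut some edges and to bound the influence of arbitrary messages injected at the cuts. This is a form of damage spreading \cite{DeP86}. We cut many edges at once, so that the cut edges form an exchangeable population. The average influence on this population obeys a closed recursion.

\subsection{Fragments}
A {\em fragment} is a graph with received values in which some sockets, called {\em ports}, are unmatched. On a fragment we run BP with intervals. At time $0$ each variable sends $\{Y\}$. Every port receives all of $\reals$ at all times. Each node sends the image of its input intervals under the BP rule. Two properties follow by induction on time. Cutting further edges or deleting nodes only enlarges the intervals. If the fragment is completed to a graph in any way, the true messages lie in the intervals.

In a {\em random fragment} the nodes, the check ports, and the number of variable ports are given. The ordered list of variable ports and the matching of the other sockets are chosen uniformly, and the received values are drawn independently from the channel. We only consider node sets obtained by deleting a few nodes of our ensemble.

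Fix a small $\zeta>0$, independent of $n$. Let $\cN_\zeta$ be the set of laws that satisfy all the inequalities defining a central law with slack at least $\zeta$.

\begin{lemma}[Influence of the Ports]\label{lem:ports}
Let $s\le t\le\ln n$. Consider a random fragment with at least $\ln^4n$ variable ports, in which the numbers of ports and of deleted nodes are at most $3\ln^4n$. Let $U_s$ be the average of $\rho$ over the intervals sent through the variable ports at time $s$. Let $\cG$ be the event that, for each time up to $t-4$, one can pick a point in each of these intervals so that the empirical law of the points lies in $\cN_{\zeta/2}$. Then
\begin{align*}
\bE[U_s;\cG]\le(\ln n)^C(Kk)^s/n.
\end{align*}
\end{lemma}
\begin{IEEEproof}
The {\em cell} of a variable socket consists of its variable and the checks attached to the other $\dl-1$ sockets of this variable. The {\em shape} of the cell is the list of the types of these checks. Its {\em leaves} are their remaining sockets.

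{\em Exploration.} Let $F_s$ be the given fragment and $R=\lceil\ln^2n\rceil$. To get $F_{i-1}$ from $F_i$, expose and delete the cells of the first $R$ variable ports. The partners of the leaves, which we do not expose, are appended to the list of variable ports. The step {\em fails} if a node occurs twice in these cells, if they contain another port, or if the frequency of some shape exceeds twice its probability under independent types. The first two events have probability at most $(\ln n)^C/n$. The third has probability at most $e^{-\ln^2n/C}$ by the Chernoff bound. Given the exposed information and no failure, $F_{i-1}$ is again a random fragment. The number of variable ports does not decrease, and it grows by at most $C\ln^2n$.

Let $U_i$ be the average of $\rho$ over the variable ports of $F_i$ at time $i$. Let $\cG_i$ be the event that no step leading to $F_i$ has failed and that $F_i$ satisfies $\cG$ with slack $\frac\zeta4(1+i/\ln n)$ in place of $\frac\zeta2$. A step changes a fraction at most $C/\ln^2n$ of the ports, and it enlarges the intervals at the others. So $\cG_i$ implies $\cG_{i-1}$ unless the step fails.

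We follow the quantities
\begin{align*}
v_i=\bE[\phi(U_i);\cG_i],\qquad\phi(a)=\frac a{a+\eta},
\end{align*}
where $\eta>0$ is a small constant. Note that $v_0=0$.

{\em From the population to a sample.} Let $\hat U$ be the average of $\rho$ over the first $R$ ports of $F_i$ at time $i$. Given $F_i$ up to the order of its ports, $\hat U$ has mean $U_i$ and variance at most $\Omega U_i/R$. Since $|\phi''|\le2/\eta^2$ and $\phi(U_i)\ge U_i/(\Omega+\eta)$, we get for large $n$
\begin{align}\label{eq:sample}
v_i\le2\,\bE[\phi(\hat U);\cG_i].
\end{align}

{\em From the sample to the previous population.} Suppose that the leaves of a cell receive intervals $I_a$, and pick points $m_a\in I_a$. Let $O$ be the output interval. Let $O_a$ be the output if leaf $a$ receives $I_a$ and every other leaf receives only its point. Then
\begin{align}\label{eq:pairs}
\rho(O)\le\sum_a\rho(O_a)+C\sum_{a\ne b}\rho(I_a)\rho(I_b).
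\end{align}
Indeed, a primitive of $\bar\omega$ composed with the output of the cell has bounded first and second derivatives. If all $|I_a|\le1$, then (\ref{eq:pairs}) follows from the bound on the mixed derivatives. If exactly one interval is longer, it follows from the bound on the first derivatives. If two are longer, it holds because $\rho\le\Omega$.

Condition on the exposed cells, without their received values, and on $F_{i-1}$ up to the order of its ports. The leaves are then attached to distinct uniformly random ports of $F_{i-1}$. Passing to independent ports costs a factor $2$, and passing to independent types costs another factor $2$. If $i-1\le t-4$, use the points provided by $\cG_{i-1}$. Their empirical law is central, so (\ref{eq:pairs}) and Lemma~\ref{lem:linear}(a) bound the conditional mean of $\hat U$ by
\begin{align*}
4\bigl(\Lambda U_{i-1}+CU_{i-1}^2\bigr),\qquad\Lambda=Kk.
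\end{align*}
For the at most three remaining values of $i$ the same bound holds with $\Lambda=C$, because BP is Lipschitz.

Take $\eta\le1/C$. If $U_{i-1}\le\eta$, then by concavity the conditional mean of $\phi(\hat U)$ is at most $\phi(8\Lambda U_{i-1})\le8\Lambda\phi(U_{i-1})$. If $U_{i-1}>\eta$, it is at most $1\le2\phi(U_{i-1})$. With (\ref{eq:sample}) this gives
\begin{align*}
v_i\le16\Lambda v_{i-1}+(\ln n)^C/n.
\end{align*}
The lemma follows, since $\cG\subseteq\cG_s$ and $U_s\le C\phi(U_s)$.
\end{IEEEproof}

\subsection{Switching}
Call a law {\em safe} if all laws within distance $\zeta$ of it lie in $\cN_\zeta$. We choose $\zeta$ so small that the following holds: a law with $x\ge\frac15$ and $|y-1|\le K_0/k$ is safe if it is within distance $\zeta$ of a law that has room.

A {\em cell function} $\Phi$ depends on the shape of a cell, on the received value of its variable, and on one pair $(Y_a,m_a)$ for each leaf. Here $m_a$ is the incoming message and $Y_a$ is the received value of its sender. The function takes values in a Hilbert space, is bounded, and is Lipschitz in the $m_a$. Let $\bar\Phi_t$ be its average over the cells of all $\dl n$ variable sockets, with the messages of time $t$. Let $\hat\Phi_t$ be its mean when the types and the received value are drawn as in DE and the pairs are drawn independently from the empirical law of $(Y,m^t)$.

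\begin{lemma}[Tracking]\label{lem:tracking}
For every cell function and all $t\le\ln n$,
\begin{multline*}
\bE\bigl[|\bar\Phi_t-\hat\Phi_t|^2;\ \nu_s\text{ is safe for all }s\le t-4\bigr]\\
\le(\ln n)^C(Kk)^t/n.
\end{multline*}
\end{lemma}
\begin{IEEEproof}
Let $\Theta$ be the minimum of $1$ and of the numbers $\operatorname{dist}(\nu_s,\cN_\zeta^{\,c})/\zeta$ for $s\le t-4$. Then $\Theta=1$ on the event in the statement, and $\Theta>0$ implies that all these $\nu_s$ lie in $\cN_\zeta$.

Choose two variable sockets $e_1,e_2$ and $\lceil\ln^4n\rceil$ check sockets, called {\em probes}, independently and uniformly. Assign one of the first $C$ probes to each leaf of the cells of $e_1$ and $e_2$, using two disjoint groups fixed in advance. Let $A_i$ be the value of $\Phi$ on the cell of $e_i$, minus its value when each leaf is given the pair that arrives at its probe.

Given the graph and the noise, $A_1$ and $A_2$ are independent. Their common mean is $\bar\Phi_t-\hat\Phi_t$, except that the shape and the received value have their empirical law. This law is within $C/n$ of the law used in DE, in mean square. So it suffices to bound $\bE[\Theta\langle A_1,A_2\rangle]$.

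At a cost of $(\ln n)^C/n$ we restrict to the following event. The two cells consist of distinct nodes. The probes are distinct and lie outside the cells. The partners of $e_1,e_2$ are neither probes nor in the cells. Now delete the two cells and cut the edges at all probes. Given the cells, the probes, and the partners of $e_1,e_2$, the result is a random fragment. Given the graph and the noise, the messages at the probes are independent samples from $\nu_s$. By Hoeffding's inequality, $\Theta>0$ implies $\cG$ except with probability $n^{-2}$. Let $\Sigma$ be the sum of $\rho$ over all variable ports and all times $s\le t$. Lemma~\ref{lem:ports} gives
\begin{align}\label{eq:Sigma}
\bE[\Sigma;\Theta>0]\le(\ln n)^C(Kk)^t/n.
\end{align}

Exchange the partner of each leaf of the first cell with the partner of its probe, and mark the quantities for the new graph by a prime. This operation is a measure-preserving involution. It changes the fragment only by reordering its ports, so the messages of both graphs lie in the same intervals. Hence $|A_1+A_1'|\le C\Sigma$ and $|A_2-A_2'|\le C\Sigma$. It follows that
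\begin{align*}
2\bE[\Theta\langle A_1,A_2\rangle]&=\bE[\Theta\langle A_1,A_2\rangle+\Theta'\langle A_1',A_2'\rangle]\\
&\le C\,\bE[\Sigma;\Theta>0]+C\,\bE|\Theta-\Theta'|.
\end{align*}
By symmetry, $\bE|\Theta-\Theta'|\le C\sum_{s\le t}\bE[\|\nu_s-\nu_s'\|;\Theta>0]$. The distance $\|\nu_s-\nu_s'\|$ is at most $C$ times the average of $\min(1,|m^s-m'^s|)$ over the variable sockets. The last probe plays no part in the exchange, so its partner samples this average, up to an error $(\ln n)^C/n$. Both messages at this partner lie in the interval of its port. Thus (\ref{eq:Sigma}) bounds the second term as well.
\end{IEEEproof}

\section{The Oscillation Is Permanent}\label{sec:trap}
Lemma~\ref{lem:tracking} is useful only for $O(\ln n)$ iterations. For later times we use a deterministic argument. As in \cite{BuM01,KoU08}, it relies on the fact that small subgraphs of a random graph are sparse. Here we apply this fact to preserve a decoding failure.

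\subsection{Good Edges}
In this section an edge is directed from its check to its variable. An edge of type $j$ has $r_j$ {\em inputs}. An input has $\dl-1$ {\em children}, namely the other edges that enter its variable. The {\em load} of an edge at time $t$ is
\begin{align*}
\frac1{r_jp}\sum e^{-|m^t|},
\end{align*}
summed over its unerased inputs. Times will alternate between {\em low} and {\em high}. The {\em window} $[y_-,y_+]$ is $[e^{-2k},\frac12]$ at low times and $[e^{k/3},\bar y]$ at high times.

\begin{definition}[Bounded and Good Edges]
An edge of type at most $3$ is {\em bounded} if its load is at least $y_-$. An edge of type $4$ is bounded if $|u|\le\dl^{-10}$. An edge of type at least $1$ is {\em good} if it is bounded. An edge of type $0$ is good if its load lies in $[y_-,y_+]$ and each unerased input has the sign of its received value and magnitude at least $0.8L$.
\end{definition}

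An input is {\em affected} at time $t+1$ if one of its children is not good at time $t$, or if a child of an input of one of its children is not good at time $t-1$.

\begin{lemma}[Local Step]\label{lem:local}
With probability tending to $1$, all but a fraction $\dl^{-1000}$ of the edges have the following property at all times. If at most one input is affected at time $t+1$, then the edge is bounded at time $t+1$. If in addition all children of its inputs are bounded at time $t$, then it is good at time $t+1$.
\end{lemma}
\begin{IEEEproof}
We first bound $e^{-u}$, for a child of an unaffected input, by weights that depend only on the graph, the noise, and the window $[y_-,y_+]$ of time $t$.

Call an erased input {\em suspect} if it has more than $\sqrt h$ children of types $1,2,3$, or a child of type $0$ whose inputs are not all correct. In the random tree of DE an erased input is suspect with probability $o_c(1)$. If it is not suspect and its children are good, it sends a message of at least $-O_k(\sqrt h)\ge-h$.

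By (\ref{eq:check}), the following {\em upper weights} bound $e^{-u}$ from above for a child of type $0$:
\begin{itemize}
\item $2cy_+$, if all its inputs are correct;
\item $1+1/(cy_-)$, if one of its inputs is wrong or suspect;
\item $c^{-1/2}$ otherwise.
\end{itemize}
The mean of this weight is $1/y_-+o_c(1)$. For types $1,2,3$ we take the upper weight $K(1+1/y_-)$, and for type $4$ we take $\exp(\dl^{-10})$.

As {\em lower weight} we take $0.99/(cy_+)$ for a child of type $0$ with exactly one wrong input and no erased input. We take $\exp(-\dl^{-10})$ for type $4$, and $0$ in all other cases.

The weight of an input is the product of the weights of its children if the input is correct and has at most $J$ children of type at most $3$. Otherwise it is $0$. These weights are at most $p^{-0.1}$. As in Lemma~\ref{lem:onestep}(c), the mean upper weight is at most
\begin{align}\label{eq:upper}
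\exp\bigl(k(1/y_--1)+K(1+1/y_-)\bigr),
\end{align}
and the mean lower weight is at least
\begin{align}\label{eq:lower}
\exp\bigl(k(0.98/y_+-1)-K\bigr).
\end{align}

Call an edge {\em typical} if it satisfies these conditions:
\begin{itemize}
\item Every input has at most $J$ children of type at most $3$.
\item For both windows, the averages of the upper and lower weights over its inputs are within a factor $2$ of their means.
\item If it has type $0$, at most $\ln\dl$ of its inputs are wrong.
\item If it has type $4$, at least $20\ln\dl$ of its inputs are erased, have no child of type $0$, and have at most $3(k_1+k_2+k_3)$ children of types $1,2,3$.
\end{itemize}
The expected number of inputs in the last condition is at least $b_4/10\ge10^4\ln\dl$. By the Chernoff bound, an edge of the random tree is typical except with probability $\dl^{-2000}$. Typicality depends on a neighborhood of bounded depth. So the fraction of typical edges in the graph converges in probability to its value on the tree.

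Consider a typical edge with at most one affected input. Its unaffected correct inputs send $m\ge0.9L$, with $e^{-m}=e^{-L}\prod e^{-u}$. So its load at time $t+1$ is at least a third of (\ref{eq:lower}). This exceeds $e^{k/3}$ if $t$ is low, and it exceeds $e^{-2k}$ if $t$ is high. Thus an edge of type at most $3$ is bounded. If $t$ is low, the same holds for type $4$ by (\ref{eq:check}), since $r_4p\ge(\ln\dl)/500$. If $t$ is high, the unaffected inputs counted in the last condition have $|\theta|\le\frac14$. So an edge of type $4$ is bounded in this case too.

Finally, let the edge have type $0$, and let all children of its inputs be bounded. Then every input is within $0.1L$ of its received value. The wrong inputs and the affected one add $o_\dl(1)$ to the load. So the load is at most three times (\ref{eq:upper}). This is below $\frac12$ if $t$ is high, and below $\bar y$ if $t$ is low.
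\end{IEEEproof}

\subsection{Confinement of the Defects}
\begin{lemma}[Trap]\label{lem:trap}
With probability tending to $1$, the graph and the noise have the following property. Suppose that, for some $t_2$, at most a fraction $\dl^{-1000}$ of the edges fails to be good at each of the times $t_2-1$ (taken as low) and $t_2$ (taken as high). Then at least $pn/2$ decisions are wrong after every iteration $\ell\ge t_2$.
\end{lemma}
\begin{IEEEproof}
Let $q=\lfloor\dl^{-200}n\rfloor$. For $s\le23q$, the expected number of sets of $s$ nodes that span at least $s+q$ edges is at most
\begin{align*}
\binom{2n}s\binom{\dl s}{s+q}\Bigl(\frac{2\dl^2s}n\Bigr)^{s+q}\le\Bigl(\frac{23\,\dl^{96}q}n\Bigr)^q.
\end{align*}
This is exponentially small, so we may assume that there is no such set.

Let $\cH$ be a subgraph with $q$ nodes and no edges that contains the checks of all edges which are exceptional in Lemma~\ref{lem:local} or in the hypothesis. As long as there is a non-backtracking walk of length at most $12$ that has both ends in $\cH$ but is not contained in $\cH$, add this walk to $\cH$. Each addition brings at most $11$ new nodes. It brings more new edges than new nodes, because every new node meets two new edges and some new edge meets an old node. After $2q$ additions we would have one of the excluded sets. So the process stops, and $\cH$ has at most $23q$ nodes.

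We claim that at all times $t\ge t_2-1$ every edge whose check lies outside $\cH$ is bounded, and that it is good if moreover no child of its inputs has its check in $\cH$. This holds at the first two times. Suppose that it holds at $t-1$ and $t$, and consider an edge whose check lies outside $\cH$. From this check, each affected input leads to $\cH$ along a non-backtracking walk of length at most $6$. Two affected inputs would therefore have put the check into $\cH$. So at most one input is affected, and Lemma~\ref{lem:local} gives the claim at time $t+1$.

With probability tending to $1$ there are at least $0.9pn$ wrong variables with at most $J$ edges of type at most $3$. At most $23\dl^3q$ of them are adjacent to $\cH$. Each of the others receives only bounded messages, whose sum is $o_\dl(1)L$. Its decision therefore stays wrong.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{the:main}}
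Let $t_1=\lceil\ln n/(1.6\ln k)\rceil+5$. We apply Lemma~\ref{lem:tracking} to finitely many cell functions, which are specified below. Since $Kk\le k^{4/3}$, the Markov inequality shows that with probability tending to $1$, for all $t\le t_1$,
\begin{align}\label{eq:noise}
|\bar\Phi_t-\hat\Phi_t|\le(\ln n)^Ck^{2t/3}/\sqrt n\le n^{-1/13},
\end{align}
provided that $\nu_0,\dots,\nu_{t-4}$ are safe. We work on this event and on the events of Lemmas~\ref{lem:kick} and~\ref{lem:trap}. We may also assume that $\nu_0$ is within $(\ln n)/\sqrt n$ of $\mu_0$ in total variation.

\subsubsection{The error in one iteration}
Suppose that $\nu_0,\dots,\nu_t$ are regular and $\nu_0,\dots,\nu_{t-4}$ are safe. We claim that
\begin{align}\label{eq:N}
\|\nu_{t+1}-T\nu_t\|\le N_{t+1},\qquad N_t=(\ln n)^{C}k^{2t/3}/\sqrt n,
\end{align}
for a suitable fixed $C$.

Use the cell function $e^{-|\cdot-m'|}\in L^2(\reals)$, where $m'$ is the output of the cell. For compactly supported $f$ we have $2f(m')=\langle f-f'',e^{-|\cdot-m'|}\rangle$. So if $|f|,|f''|\le1$ and $f$ is supported in $[-X,X]$, then $|(\nu_{t+1}-T\nu_t)(f)|$ is at most $C\sqrt X$ times the bound in (\ref{eq:noise}). The same holds at earlier times.

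It remains to control the tails. For regular $\nu$ and $X\ge L$,
\begin{align}\label{eq:tail}
\begin{aligned}
(T\nu)(|m|>2L)&\le\dl^{-9000},\\
(T\nu)(|m|>\dl X)&\le\dl\,\nu(|m|>X)^{r_0}.
\end{aligned}
\end{align}
Put $X_i=3L(2\dl)^i$ for $i\le\lceil2\ln\ln n\rceil$. All $X_i$ are at most $(\ln n)^C$. By testing against a smooth cutoff, we see that $\nu_s(|m|>X_i)$ exceeds $(T\nu_{s-1})(|m|>X_i-1)$ by at most $\xi=(\ln n)^Ck^{2t/3}/\sqrt n$, for all $1\le s\le t+1$. Induction on $i$ with (\ref{eq:tail}) bounds both probabilities by $\dl^{-2^{i+1}}+2\xi$. For the largest $i$ this is at most $3\xi$, and (\ref{eq:N}) follows.

\subsubsection{Escape}
Let $\tau$ be the first time at which $|y(\nu_\tau)-1|>K_0/k$. Put
\begin{align*}
Z_t=|(\nu_t-\mu_t)(\psi)|,\qquad D_t=\|\nu_t-\mu_t\|.
\end{align*}
We show by induction that for $t\le\min(\tau,t_1)$ the law $\nu_t$ is regular, that $x(\nu_t)\ge\frac15$, that $\nu_t$ is safe if $t<\tau$, and that
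\begin{align}\label{eq:D}
D_t\le k^{1/8}(Z_t+N_t).
\end{align}
This is clear for $t=0$. Let $t<\min(\tau,t_1)$. Both $\nu_t$ and $\mu_t$ are central, so (\ref{eq:cone}), (\ref{eq:N}), and (\ref{eq:D}) give
\begin{align}\label{eq:growth}
\begin{aligned}
Z_{t+1}&\ge(k/K)Z_t-2N_{t+1},\\
D_{t+1}&\le KkZ_t+2N_{t+1}.
\end{aligned}
\end{align}
These imply (\ref{eq:D}) at time $t+1$. By (\ref{eq:symmetric}) we have $Z_t\le2K_0p/k$, so $D_{t+1}\le Kp$.

Consider $f=\pi(1-\pi)-\psi$. Its first two derivatives are $o_\dl(1)e^{-m}$ for $m\ge0.8L$ and at most $2W$ elsewhere. Hence $\|f\|\le K/\sqrt k$. Also $\nu(f)=p\,(Bz(\nu)/4-y(\nu))$. Therefore
\begin{align*}
z(\nu_{t+1})\ge z(\mu_{t+1})-\tfrac4B\bigl(y(\mu_{t+1})+K/\sqrt k\bigr)\ge0.45,
\end{align*}
where we used Lemma~\ref{lem:slow}. So $x(\nu_{t+1})\ge\frac15$. Regularity and safety now follow from (\ref{eq:N}) and Lemma~\ref{lem:onestep}(d). This completes the induction.

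Suppose that $\tau>t_1-5$. By Lemma~\ref{lem:kick}, $Z_{t_0}\ge k^{0.8t_0}/\sqrt n\ge N_{t_0}$. Then (\ref{eq:growth}) gives $Z_t\ge k^{0.8t}/\sqrt n$ for $t_0\le t\le t_1-5$. At the last of these times the bound is at least $1$, although $0<\psi<1$. Hence $\tau\le t_1-5$.

\subsubsection{Entry into the trap}
The bound (\ref{eq:noise}) remains available for $t\le\tau+3$. We have $x(\nu_\tau)\ge2x_1$. By Lemma~\ref{lem:threshold}(a), Lemma~\ref{lem:onestep}(d), and (\ref{eq:N}), the laws $\nu_{\tau+1}$ and $\nu_{\tau+2}$ are regular, with $x\ge x_2$ and $x\ge x_3$ respectively. By (\ref{eq:escape}) there is a $t_2\in\{\tau+2,\tau+3\}$ with
\begin{align*}
y(\nu_{t_2-1})\le1/e,\qquad y(\nu_{t_2})\ge\tfrac12e^{k/2}.
\end{align*}
The law $\nu_{t_2}$ is regular as well, because (R1) implies $x\ge(y-o_\dl(1))/B$. By (\ref{eq:map}), both values of $y$ lie between $e^{-k-K}$ and $\bar y/2$. So they lie inside the low and the high window respectively, with a constant factor to spare.

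Apply (\ref{eq:noise}) to a Lipschitz function with values in $[0,1]$ that equals $1$ for $|m'-Y|\ge0.15L$ and $0$ for $|m'-Y|\le0.1L$. By Lemma~\ref{lem:onestep}(a), at each time $t\le t_2$ all but a fraction $\dl^{-8000}$ of the messages satisfy
\begin{align}\label{eq:close}
|m^t-Y|\le0.15L.
\end{align}

Now consider an edge whose inputs are drawn independently from the empirical law of $(Y,m^t)$, for $t=t_2-1$ or $t=t_2$. Except with probability $\dl^{-7000}$, all its inputs satisfy (\ref{eq:close}), its load is $(1+o_\dl(1))y(\nu_t)$, and $|u|\le\dl^{-11}$ if it has type $4$. This follows as in Lemma~\ref{lem:onestep}(a). So the edge is good, with slack in every inequality. Take a Lipschitz function with values in $[0,1]$ that vanishes in this case and equals $1$ if the edge is not good. Evaluated on the edge that follows the given socket in the cyclic order at its variable, it is a cell function. By (\ref{eq:noise}), the hypothesis of Lemma~\ref{lem:trap} holds. Hence at least $pn/2$ decisions are wrong after every iteration $\ell\ge t_2$.

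Finally, let $1\le\ell\le t_2$. If all outgoing messages of a variable satisfy (\ref{eq:close}) at time $\ell$, then the sum of its incoming messages has magnitude at most $0.15L\,\dl/(\dl-1)<L$. So all but $\dl^{-7000}n$ of the wrong variables are decoded incorrectly, and these are more than $pn/2$. All estimates were uniform over (\ref{eq:window}). \hfill$\blacksquare$

\section{Conclusion}
For general BMS channels, DE can describe BP correctly for every fixed number of iterations and still fail to describe it after $O(\ln n)$ iterations. Close to the threshold the decoder needs more iterations than that. In our example this moves the waterfall by at least a constant times $1/\ln^2n$, and the scaling law (\ref{eq:scaling}) fails.

The unstable direction lies outside the class of symmetric densities, so it cannot be seen in the usual DE. This suggests that a corrected conjecture should assume that the critical fixed point is stable against non-symmetric perturbations. We do not know whether this assumption suffices. We have also not shown that the order $1/\ln^2n$ is exact, and our construction uses both erasures and irregular check degrees.

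\appendix[Slow Passage]
\noindent{\em Proof of Lemma~\ref{lem:slow}.}
Let $T_*$ and $\mu_t^*$ be the DE map and the DE sequence at the threshold, and let $\mu^*$ be the limit of this sequence. Put $\delta=\eBP-\epsilon$ and $\tilde\mu_t=T^t\mu^*$. By monotonicity, both $\mu^*$ and $\mu_{t-1}$ are degraded with respect to $\tilde\mu_t$. So it suffices to show that $x(\tilde\mu_t)\ge\frac12$ for $t\le\delta^{-1/2}/C$. The main point is that the powers of the linearization at $\mu^*$ are bounded in the symmetric directions.

{\em Moments.} By Lemmas~\ref{lem:threshold}(b) and~\ref{lem:onestep}(d), the laws $\mu_t^*$ and $\mu^*$ are regular and $x(\mu^*)\ge1$. The laws $\tilde\mu_t$ are regular until $x$ first drops below $\frac12$. By iterating (\ref{eq:tail}) we see that each of these laws has mass at most $\dl^{-(r_0-1)^i}$ on $\{|m|>2L\dl^i\}$. Since $r_0-1>2\dl$, each exponential moment of $|m|$ is bounded uniformly over these laws. Equivalently, so is each moment of $1/(1-|\theta|)$.

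{\em Expansion around the fixed point.} Represent a symmetric law by the law of $\pm\theta(m)$, with an independent uniform sign. Test functions are now even functions of $\theta\in[-1,1]$. A check multiplies its inputs. For a variable with inputs $\theta_1,\dots,\theta_\dl$, one of which is the channel, the mean of $f$ at the output is the mean of
\begin{align*}
\frac{P_++P_-}2\,f\Bigl(\frac{P_+-P_-}{P_++P_-}\Bigr),\qquad P_\pm=\prod_i(1\pm\theta_i).
\end{align*}
The linearization of $T_*$ at $\mu^*$ therefore acts on test functions by
\begin{align*}
\mathcal Pf(\theta)&=\sum_jk_jr_j\,\bE F(v_j\theta),\\
F(\theta)&=\bE\Bigl[(1+\theta s)f\Bigl(\frac{\theta+s}{1+\theta s}\Bigr)\Bigr],
\end{align*}
where $v_j$ and $s$ represent $V_j$ and $Y+S$.

Let $\sigma$ be a symmetric law minus a degraded version of it, and let $\Delta=\sigma(\theta^2)$. Degradation couples the two laws as a martingale. Hence
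\begin{align}\label{eq:martingale}
\tfrac12\Delta\min f''\le\sigma(f)\le\tfrac12\Delta\max f''.
\end{align}
Let $|f|_4$ be the largest supremum norm among the derivatives of $f$ of orders $2$, $3$, and $4$. If $\nu$ is one of the laws $\mu_t^*$ or $\tilde\mu_t$ above, and $\Delta=|(\nu-\mu^*)(\theta^2)|$, then
\begin{align}\label{eq:taylor}
|(T_*\nu-\mu^*)(f)-(\nu-\mu^*)(\mathcal Pf)|\le C\Delta^2|f|_4.
\end{align}
Indeed, the second derivative of $(T_*\cdot)(f)$ along the segment from $\mu^*$ to $\nu$ is a finite sum, over pairs of leaves, of terms $\iint H\,d\sigma\,d\sigma$. Here $H$ is the mean of the expression above with the values at these two leaves fixed. By (\ref{eq:martingale}), each term is at most $\Delta^2\sup|\partial_1^2\partial_2^2H|$. We may assume $f(0)=0$. The derivative is then bounded by $C|f|_4$ times a mean of powers of the factors $1/(1-|\theta_i|)$. This mean is bounded, since each check output is smaller in magnitude than any one of its inputs that was not fixed.

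{\em A comparison of derivatives.} Let $f_0=\theta^2$ and $f_i=\mathcal P^if_0$. Differentiation gives
\begin{align*}
F''(\theta)=\bE\Bigl[\frac{(1-s^2)^2}{(1+\theta s)^3}\,f''\Bigl(\frac{\theta+s}{1+\theta s}\Bigr)\Bigr].
\end{align*}
If $f''=(1+a\theta)^{-3}$ with $|a|<1$, the integrand is a positive multiple of $(1+a'\theta)^{-3}$, where $a'=(a+s)/(1+as)$. By induction,
\begin{align*}
f_{i+1}''(\theta)=\sum_jk_jr_j\,\bE\int\frac{v_j^2}{(1+av_j\theta)^3}\,d\lambda_i(a)
\end{align*}
for a positive measure $\lambda_i$ on $(-1,1)$, of mass at most $\max f_i''$, which does not depend on $j$ or $v_j$. So $\min f_{i+1}''$ is at least $1/C$ times the mass of $\lambda_i$. Since $\bE(1-|v_j|)^{-5}<\infty$, the quantity $|f_{i+1}|_4$ is at most $C$ times this mass. Thus $|f_i|_4\le C\min f_i''$, uniformly in $i$.

{\em Bounded powers.} Let $\Delta_t=(\mu^*-\mu_t^*)(\theta^2)$. This sequence decreases to $0$. It is positive, since the largest point in the support of $\mu_t^*$ increases strictly with $t$, so that no $\mu_t^*$ is a fixed point. For fixed $i$, (\ref{eq:martingale}) and (\ref{eq:taylor}) give
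\begin{align*}
\Delta_t\ge\Delta_{t+i}\ge\tfrac12\Delta_t\min f_i''-O(\Delta_t^2)\qquad(t\to\infty).
\end{align*}
Hence $\min f_i''\le2$, and so $|f_i|_4\le C$ for all $i$.

{\em Conclusion.} Let $\tilde\Delta_t=(\tilde\mu_t-\mu^*)(\theta^2)$. The laws $T\nu$ and $T_*\nu$ differ by at most $\delta$ in total variation. We expand $\tilde\Delta_t$ backwards in time, applying (\ref{eq:taylor}) to $f_0,f_1,\dots$ in turn. Up to and including the first time at which $x(\tilde\mu_t)<\frac12$, this gives
\begin{align*}
\tilde\Delta_t\le C\sum_{s<t}(\delta+\tilde\Delta_s^2).
\end{align*}
By induction $\tilde\Delta_t\le2C\delta t\le\sqrt\delta$ for $t\le\delta^{-1/2}/(2C)$. The martingale coupling shows that $x(\tilde\mu_t)\ge x(\mu^*)-\tilde\Delta_t^{1/2}/(Bp)$. For small $\delta$ this is at least $\frac12$. The lemma follows by taking $\gamma$ small enough. \hfill$\blacksquare$

\begin{thebibliography}{99}
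\bibitem{RiU08}
T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.

\bibitem{KoU08}
S.~B. Korada and R.~Urbanke, ``Exchange of limits: Why iterative decoding works,'' arXiv:0802.1327, 2008.

\bibitem{BuM01}
D.~Burshtein and G.~Miller, ``Expander graph arguments for message-passing algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2, 2001.

\bibitem{AMRU09}
A.~Amraoui, A.~Montanari, T.~Richardson, and R.~Urbanke, ``Finite-length scaling for iteratively decoded LDPC ensembles,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009; arXiv:cs/0406050.

\bibitem{DeM08}
A.~Dembo and A.~Montanari, ``Finite size scaling for the core of large random hypergraphs,'' \emph{Ann. Appl. Probab.}, vol.~18, no.~5, 2008.

\bibitem{EMU06}
J.~Ezri, A.~Montanari, and R.~Urbanke, ``Finite-length scaling for Gallager A,'' in \emph{Proc. 44th Allerton Conf. on Communication, Control, and Computing}, 2006.

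\bibitem{EMU07}
J.~Ezri, A.~Montanari, and R.~Urbanke, ``A generalization of the finite-length scaling approach beyond the BEC,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{EMOU08}
J.~Ezri, A.~Montanari, S.~Oh, and R.~Urbanke, ``The slope scaling parameter for general channels, decoders, and ensembles,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008, pp.~1443--1447.

\bibitem{CKZ14}
F.~Caltagirone, F.~Krzakala, and L.~Zdeborov\'a, ``On convergence of approximate message passing,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{ChS04}
L.~H.~Y. Chen and Q.-M. Shao, ``Normal approximation under local dependence,'' \emph{Ann. Probab.}, vol.~32, no.~3, 2004.

\bibitem{DeP86}
B.~Derrida and Y.~Pomeau, ``Random networks of automata: A simple annealed approximation,'' \emph{Europhys. Lett.}, vol.~1, no.~2, 1986.
\end{thebibliography}
\end{document}
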